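# Characters of alternating groups determined by their zeros

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when two ordinary irreducible characters of the alternating group vanish on exactly the same elements, proving a conjecture of Bessenrodt. Apart from conjugate pairs, there are two infinite families, of 3-weights 1 and 2, and three sporadic pairs. It follows that the zeros of an irreducible character determine its degree, and that non-conjugate characters with the same zeros label equal rows of the 3-modular decomposition matrix.

## 1. Introduction

Can an irreducible character of a finite group be recovered from the set of elements on which it vanishes? Twisting by a linear character or by a Galois automorphism leaves this set unchanged, so the most one can ask is that there be no further ambiguity. Belonogov proved that there is none for the symmetric group [Bel04]. For the alternating group there is: the two characters of $A_7$ of degree 14 are rational and have the same zeros.

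Bessenrodt conjectured a complete list of such coincidences [Bow22, Conjecture 7], and the problem is recorded as open in [GLM25]. McDowell noticed that every pair on her list also agrees on the $3'$-classes, that is, on the elements of order prime to 3 [McD22, §6]. This paper proves the conjecture, and so shows that this connection holds in general.

### 1.1. Main theorems

An irreducible character of $A_n$ is *labelled* by a partition $\lambda$ if it is a constituent of the restriction of the character $\chi^\lambda$ of $S_n$. We write $\lambda'$ for the conjugate partition.

**Theorem 1.1.** *Two irreducible characters of $A_n$, labelled by $\lambda$ and $\mu\notin\{\lambda,\lambda'\}$, have the same zeros if and only if one of the following holds.*

1. *Both $\lambda$ and $\mu$ are obtained by adding a 3-hook to the same self-conjugate partition of 3-weight 0 or 1.*
2. *Up to conjugating either partition, $\{\lambda,\mu\}$ is one of*
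$$\{(8,3,2,1^2),(5,4^2,1^2)\},\quad \{(8,3^2,1^2),(5^2,4,1^2)\},\quad \{(8,5,4^2,2),(7,6,4^2,2)\}.$$

That the three pairs in (2) do have equal vanishing sets is a finite computation, which we quote from [Bow22] and [McD22, §6]. Nothing else in this paper depends on it.

**Corollary 1.2.** *Irreducible characters of $A_n$ with the same zeros have the same degree. Unless they are $S_n$-conjugate, they agree on all $3'$-classes.*

The proof rests on two pieces of information. The zeros determine the hook lengths of $\lambda$, up to an error coming from self-conjugate cores. They also determine the zeros on even classes for the $k$-core of $\lambda$, when $k$ is odd. We take $k$ to be the longest odd hook length, identify the cores by induction, and compare the two errors modulo $k$.

We fix notation in §2 and treat hook lengths in §3. The induction is set up in §4 and completed in §5. It leaves a two-parameter family of candidates, which we examine in §6. The main results are deduced in §7.

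### 1.2. Remarks on earlier work

Belonogov showed that the diagonal lengths of $\lambda$ and $\mu$ differ by at most 1 [Bel07a], and found all pairs with diagonal lengths at most 2 [Bel07b]. In a series of papers ending with [Bel11] he proved that no two irreducible characters of $A_n$ satisfy the stronger condition of being semiproportional.

Giannelli, Law and McDowell showed that the zeros of prime power order determine the degree up to a factor of 2, and that those zeros can do no better [GLM25]. The idea of reading weights from zeros is theirs, and Lemma 3.1 is a version of it for arbitrary cycle lengths. Our family of candidates is that of [McD22, Theorem 6.1], and the sufficiency of (1) is noted in the remark following that theorem.

## 2. Partitions and their generating functions

We refer to [JK84] for cores, quotients and the Murnaghan–Nakayama rule. The weight $w_k(\lambda)$ is the number of hooks of length divisible by $k$. A character of $A_n$ labelled by $\lambda$ has the same zeros as the restriction of $\chi^\lambda$ [GLM25, §4]. Accordingly, we write $\lambda\sim\mu$ if $|\lambda|=|\mu|$ and $\chi^\lambda,\chi^\mu$ vanish on the same even classes.

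### 2.1. Beads and hooks

Put
$$\langle k\rangle=x^{k/2}-x^{-k/2},\qquad [k]=x^k+x^{-k},$$
so that $[0]=2$ and $[p]-[q]=\langle p+q\rangle\langle p-q\rangle$. The *exponents* of a linear combination of the $[e]$ are the $e>0$ which occur in it. Write $\bar F=F(x^{-1})$ and $\delta F=F(x^2)-F(x)$. Two expressions are *congruent modulo $k$* if their difference is $x^k-1$ times a Laurent polynomial in $x^{1/2}$.

The *beads* of $\lambda$ are the numbers $\lambda_i-i+\frac12$ for $i\ge1$. The other half-integers are *gaps*. Thus $p$ is a bead of $\lambda'$ exactly when $-p$ is a gap of $\lambda$. A $k$-hook is a bead together with a gap $k$ below it, and its *centre* is their midpoint.

Let $G_\lambda$ be the rational function $\sum x^p$, summed over the beads. Then $G_\varnothing=1/\langle1\rangle$ and $G_{\lambda'}=-\bar G_\lambda$. Adding a $k$-hook with centre $\xi$ adds $\langle k\rangle x^\xi$, and two partitions have the same $k$-core exactly when their functions are congruent modulo $k$. We have
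$$G_\lambda G_{\lambda'}=\langle1\rangle^{-2}+\sum_k[k],\tag{2.1}$$
where $k$ runs over the multiset of hook lengths. Indeed, for $k>0$ the coefficients of $x^k$ and $x^{-k}$ on the left count removable and addable $k$-hooks, and there are $k$ more of the latter.

### 2.2. Runners

The *runners* $Y_0$ and $Y_1$ of $\lambda$ are the configurations of beads of $\lambda$ and of $\lambda'$ on $\frac12+2\mathbb Z$. They determine $\lambda$, and conjugation exchanges them. They display partitions $\rho_0,\rho_1$, where $(\rho_0,\rho_1')$ is the 2-quotient. Call $Y_i$ *flat* if $\rho_i=\varnothing$, and put
$$\Theta(\lambda)=|\rho_0|-|\rho_1|.$$
Sliding the beads of either runner down fills exactly the positions below some $f(\lambda)\in-\frac12+2\mathbb Z$, the *level*. It equals $-\frac12,\frac32,-\frac52$ for the 2-cores $\varnothing,(1),(2,1)$. In general $\langle1\rangle G_\lambda$ takes the value $-2f(\lambda)$ at $x=-1$.

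Let $t_i$ be the highest bead and $u_i$ the lowest gap of $Y_i$. The *span* of $Y_i$ is $t_i-u_i$ and its *centre* is $(t_i+u_i)/2$. A flat runner has span $-2$. On any other runner, $t_i$ and $u_i$ form the longest hook, called the *outer hook*.

The even hooks of $\lambda$ are the hooks of its runners. An odd hook corresponds to beads $p$ of $Y_0$ and $q$ of $Y_1$ with $p+q>0$, or to gaps with $p+q<0$. Its length is $|p+q|$ and its centre is $\xi=(p-q)/2$. Removing it deletes the two beads or fills the two gaps, and changes $\Theta$ by $\pm\xi$. The longest odd hook length is therefore
$$M=\max(t_0+t_1,\,-u_0-u_1).\tag{2.2}$$
So *the two spans sum to at most $2M$, with equality exactly when there are two $M$-hooks*. In particular no hook is longer than $2M+2$, and if one runner has a hook of length at least $2M$ then the other is flat.

### 2.3. Twins

Let $a,b\ge0$ be integers, exactly one of which is divisible by 3. Let $\nu=\nu(a,b)$ be the self-conjugate partition whose principal hook lengths are the positive terms of $2a-3,2a-9,\dots$ and of $2b-3,2b-9,\dots$. Telescoping gives
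$$G_\nu=([a]+[b]-1)/\langle3\rangle,$$
so the addable 3-hooks of $\nu$ have centres $\pm a$ and $\pm b$. Define $\Lambda(a,b)$ by
$$G_{\Lambda(a,b)}=G_\nu+\langle3\rangle x^a.$$
Two partitions are *twins* if, up to conjugating either, they are $\alpha=\Lambda(a,b)$ and $\beta=\Lambda(b,a)$. The following facts come directly from the definition.

* $G_\alpha G_{\alpha'}-G_\beta G_{\beta'}=\delta([a]-[b])$ and $G_\alpha-G_{\alpha'}=\langle3\rangle\langle2a\rangle$.
* $|\alpha|=3+(a^2+b^2-1)/3$ and $\Theta(\alpha)=\pm a$.
* If $a\equiv b\pmod 2$, both levels are $-\frac12$. If $a$ is odd and $b$ is even, then $f(\alpha)=\frac32$ and $f(\beta)=-\frac52$.
* No hook of $\alpha$ is longer than $\max(2a,2b,3)$. If $a\ge2$, the bead $a+\frac32$ lies in a hook of length $2a-3$.

## 3. Zeros and hook lengths

Let $K(\lambda)$ be the set of even $k$ for which $w_k(\lambda)$ is odd and the $k$-core of $\lambda$ is self-conjugate.

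**Lemma 3.1.** *The greatest number of $k$-cycles in an even permutation on which $\chi^\lambda$ is nonzero is $w_k(\lambda)-1$ if $k\in K(\lambda)$, and $w_k(\lambda)$ otherwise. If $\lambda\sim\mu$ and $k$ is odd, then the $k$-cores of $\lambda$ and $\mu$ are related by $\sim$.*

*Proof.* Put $w=w_k(\lambda)$. By the Murnaghan–Nakayama rule, removing more than $w$ cycles of length $k$ leaves zero, and removing exactly $w$ leaves a nonzero multiple of the character of the core. That character is nonzero at the identity, and vanishes on all odd classes exactly when the core is self-conjugate.

It remains to show that $w-1$ is attained when $k\in K(\lambda)$. Removing $w-1$ cycles leaves $\sum n_i\psi_i$, where $i$ runs over the half-integers modulo $k$. Here $\psi_i$ is the character of the core with a $k$-hook added in residue $i$, signed by its leg length, and $n_i$ is a fixed nonzero multiple of the size of the $i$th component of the $k$-quotient. As $k$ is even, $i\ne-i$ and multiplication by the sign character sends $\psi_i$ to $-\psi_{-i}$. If the sum vanished on even classes we would have $n_i=n_{-i}$ for all $i$, and $w$ would be even. ∎

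The $2e$-core of $\lambda$ is self-conjugate exactly when the two runners have the same $2e$-core. In that case $2e\in K(\lambda)$ exactly when $\Theta(\lambda)$ is an odd multiple of $e$. Hence the elements of $K(\lambda)$ share one 2-adic valuation, and $K(\lambda)$ is closed under division by odd factors.

If $K(\lambda)=\varnothing$, put $Z_\lambda=2$. Otherwise define $Z_\lambda=\sum_{e\ge1}c_e[e]$ by
$$\sum_{i\text{ odd}}c_{ie}=\begin{cases}1&\text{if }2e\in K(\lambda),\\0&\text{otherwise.}\end{cases}\tag{3.1}$$
In both cases $Z_\lambda(1)=2$, and $2e\in K(\lambda)$ for every exponent $e$. Odd exponents occur exactly when $\Theta(\lambda)$ is odd, that is, when $2\in K(\lambda)$. If the runners differ in the position of at most one bead, then $Z_\lambda=[\Theta(\lambda)]$.

**Proposition 3.2.** *If $\lambda\sim\mu$, then $G_\lambda G_{\lambda'}-G_\mu G_{\mu'}=\delta(Z_\lambda-Z_\mu)$.*

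*Proof.* Neither side has a constant term, so it suffices to compare, for each $k$, the sum of the coefficients of the $[e]$ with $k\mid e$. On the left this is $w_k(\lambda)-w_k(\mu)$, by (2.1). For $\delta Z_\lambda$ it is 1 if $k\in K(\lambda)$ and 0 otherwise. Now apply Lemma 3.1. ∎

**Lemma 3.3.** *Let $M$ be the longest odd hook length of $\lambda$.*

1. *Suppose that $k\in K(\lambda)$ exceeds $M$ and that $\lambda$ has no $2k$-hook. Then one runner is obtained from the other by adding an odd number of $k$-hooks, whose ends are all distinct.*
2. *At most one element of $K(\lambda)$ exceeds $M$. For $e>M/6$, the coefficient of $[e]$ in $Z_\lambda$ is 0 or 1.*

*Proof.* All hooks longer than $M$ lie on one runner, say $Y_0$. So if $k\in K(\lambda)$ exceeds $M$, then $Y_1$ is the $k$-core of $Y_0$. In (1) every component of the $k$-quotient is $\varnothing$ or $(1)$, which gives the claim.

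Suppose $k_1>k_2>M$ both lie in $K(\lambda)$. The difference of the generating functions of the runners is divisible by $x^{k_1}-1$ and by $x^{k_2}-1$, and its extreme terms form a hook of $Y_0$. This hook has length at least $k_1+k_2-\gcd(k_1,k_2)$. As $k_1$ and $k_2$ have equal 2-adic valuation, this exceeds $2k_2\ge2M+2$, which is impossible. The last assertion now follows from (3.1). ∎

**Lemma 3.4.** *Suppose $\lambda\sim\mu$, with $2\in K(\lambda)$ and $2\notin K(\mu)$. Then $f(\lambda)=\frac32$ and $f(\mu)=-\frac52$, and both runners of $\lambda$ display self-conjugate partitions. In particular $t_i+u_i=3$ for $\lambda$, so its longest odd hook is unique.*

*Proof.* By Lemma 3.1 we have $w_2(\mu)=w_2(\lambda)-1$, so the 2-cores are $(1)$ and $(2,1)$. For a partition $\tau$ of $w_2(\lambda)$, the character $\chi^\mu$ vanishes on the class $2\tau\cup(1)$. This class is even when $\tau$ is an odd class. By Littlewood's quotient formula, the value of $\chi^\lambda$ there is, up to sign, the inner product of $s_{\rho_0}s_{\rho_1'}$ with the power sum $p_\tau$. Hence $s_{\rho_0}s_{\rho_1'}=s_{\rho_0'}s_{\rho_1}$.

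A product of two Schur functions determines its factors up to order ([Raj04]; see also [PvW08, Theorem 2.5]). Since $|\rho_0|\ne|\rho_1|$, both partitions are self-conjugate. ∎

## 4. Removing the longest odd hook

The following theorem occupies this section and the next.

**Theorem 4.1.** *If $\lambda\sim\mu$ and $\mu\notin\{\lambda,\lambda'\}$, then $\lambda$ and $\mu$ are twins.*

Fix such a pair, assume the theorem for smaller partitions, and put $Z=Z_\lambda-Z_\mu$. By Lemma 3.1, $\lambda$ and $\mu$ have the same longest odd hook length $M$ and the same $M$-weight $w$. The only partitions with $M=1$ are $(1),(2),(3,1)$ and their conjugates, so $M\ge3$. Thus $w$ counts the hooks of length $M$ or $2M$.

### 4.1. Three identities

Let $\alpha,\beta$ be the $M$-cores of $\lambda,\mu$. By induction, after conjugating $\lambda$ or $\mu$, either $\alpha=\Lambda(a,b)$ and $\beta=\Lambda(b,a)$, or $\alpha=\beta$. In the second case put $a=b=0$. Set
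$$E=Z-[a]+[b]=\sum E_e[e].$$
Write $G_\lambda=G_\alpha+\langle M\rangle X$ and $G_\mu=G_\beta+\langle M\rangle W$, where $X=\sum x^{\xi_i}$ and $W=\sum x^{\eta_i}$ record the centres of the $w$ added hooks. Proposition 3.2 gives
$$\delta E=\langle M\rangle B,\qquad B=XG_{\alpha'}+\bar XG_\alpha-WG_{\beta'}-\bar WG_\beta+\langle M\rangle(X\bar X-W\bar W).\tag{4.1}$$
The poles cancel, so $B$ is a Laurent polynomial and $\delta E\equiv0\pmod M$. The same congruence holds for any odd hook length in place of $M$, with its own $a$ and $b$.

For a partition of $n$, the sum of the squared hook lengths exceeds the sum of the squared contents by $n^2$ [Mac95, §I.1, Examples]. An added $M$-hook has $M$ consecutive contents, centred at its centre. Hence
$$M\Big(\sum\xi_i^2-\sum\eta_i^2\Big)=3\sum E_ee^2.\tag{4.2}$$

Finally, if $G_\lambda-G_\mu=x^oQ$ with $Q=\bar Q$, then Proposition 3.2 becomes
$$\delta Z=QR,\qquad R=Q+x^oG_{\lambda'}-x^{-o}G_\lambda.\tag{4.3}$$
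The coefficient of $x^p$ in $R-Q$ is $1$ if $o+p$ and $o-p$ are both gaps of $\lambda$, is $-1$ if both are beads, and is 0 otherwise.

### 4.2. The position of the added hooks

**Lemma 4.2.** *We have $w\le2$.*

*Proof.* Suppose $w\ge3$. By §2.2, each partition has two $M$-hooks and a $2M$-hook. For this proof, conjugate each so that its runner $Y_1$ is flat. By Lemmas 3.1 and 3.4 they have the same level $f$.

Measure positions on $Y_0$ from $-f$. In both partitions the highest bead is at $M+1$ and the lowest gap at $-M-1$. There is a gap at $1-M$, or a bead at $M-1$, or both. Passing to the core makes $M\pm1$ gaps and $-M\pm1$ beads. It leaves $Y_1$ flat, of level $f+2$, $f-2$ or $f$ respectively.

If $\lambda$ and $\mu$ fall under the same alternative, then $\Theta(\alpha)=\Theta(\beta)$, so the cores are not twins. They are then equal, and $\lambda=\mu$.

Otherwise, say $f(\alpha)=f+2$ and $f(\beta)=f-2$. The cores are twins, $f=-\frac12$, and $1+2a=|\alpha|=|\beta|=3+2b$. The size formula gives $(a,b)=(1,0)$ or $(3,2)$. So the cores are $(3),(2,1)$ with $M\ge5$, or $(5,2),(2^3,1)$ with $M\ge7$. Now (4.3) applies with $o=\frac12$ and $Q=[a+1]-[M-1]$, and gives respectively
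$$\delta Z=[2]-[M-1],\qquad \delta Z=([4]-[M-1])([2]-1).$$
Since $\Theta(\lambda)=\Theta(\mu)$, the exponents of $Z$ share one 2-adic valuation. So the exponents of $\delta Z$ fall into pairs $\{e,2e\}$. In the second case $M+1$ and $M-1$ both occur, but one of their halves is odd and does not. In the first case $M=5$ and $4\in K(\mu)$, whereas $\Theta(\mu)=9$. ∎

If $w=1$, write $X=x^\xi$ and $W=x^\eta$, with $\xi,\eta\in\mathbb Z$.

If $w=2$, then $X=x^\xi[g/2]$ and $W=x^\eta[h/2]$, with $g,h$ positive and odd and $\xi,\eta\in\frac12+\mathbb Z$. So $\sum\xi_i^2=2\xi^2+g^2/2$. The longest hook of $\lambda$ has length $M+g$ and centre $\xi$. Up to conjugation it is the outer hook of $Y_0$, and there are two possibilities.

* If $g\ne M$, then $Y_1$ has span $M-g$ and centre $-\xi$. The core is obtained by exchanging the highest bead with the lowest gap on each runner.
* If $g=M$, then $Y_1$ is flat and $|\xi+f(\lambda)|=1$, by (2.2). The core is obtained by removing the outer hook of $Y_0$.

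In both cases $f(\lambda)=f(\alpha)$ and $\Theta(\lambda)=\Theta(\alpha)\pm g$. Here and below, each statement about $\lambda$ has a counterpart for $\mu$.

**Lemma 4.3.** *Suppose $w=2$.*

1. *The partitions $\lambda,\mu,\alpha,\beta$ have the same level, and $\Theta(\lambda)\equiv\Theta(\mu)\not\equiv\Theta(\alpha)\equiv\Theta(\beta)\pmod2$.*
2. *If $g<M$ and $M+g\in K(\lambda)$, then $2|\xi|<g$, the second longest hook of $\lambda$ has length $M+2|\xi|$, and $G_\alpha-G_{\alpha'}=\pm\langle M-g\rangle\langle2\xi\rangle$.*

*Proof.* (1) By Lemma 3.1, the 2-weights of related partitions are equal, or are consecutive with the larger one odd. Passing from $\alpha,\beta$ to $\lambda,\mu$ adds the odd number $M$ to both 2-weights, so they are equal. Also $\Theta\equiv w_2\pmod 2$.

(2) Removing the outer hook of $Y_0$ gives $Y_1$. The next longest hook has length $t_0-u_1$ or $t_1-u_0$, and these are $M\pm2\xi$. The runners of $\alpha$ are $Y_1$, and $Y_1$ with its outer hook removed. ∎

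**Lemma 4.4.** *Suppose the cores are twins.*

1. *We have $M\ge5$ and $a\not\equiv\pm b\pmod M$. All hooks of $\lambda$ are shorter than $2M$.*
2. *If $w=2$, then $a<M/2$. If $w=1$, then $a\le(M+1)/2$ and $|\xi|\le(M+3)/2$.*
3. *If $Z_\lambda$ has an exponent $e>M/2$, then $Z_\lambda=[e]$ and $\Theta(\lambda)=\pm e$.*

*Proof.* (1) The $M$-core $\alpha$ has a 3-hook and differs from $\beta$ and $\beta'$. This gives the first sentence. For the second we may suppose that $w=2$, $g\ge M$ and $g\ge h$. The 2-cores are empty by Lemma 4.3(1). If $g=h$, then $\alpha$ and $\beta$ have runners displaying the same partition, $\varnothing$ or $(1)$. So $|\Theta(\alpha)|=|\Theta(\beta)|$, contrary to $a\ne b$. If $g>h$, then $M+g\in K(\lambda)$ by Lemma 3.1. So $Y_0$ becomes flat on removing its outer hook, and $|\alpha|\le2$, which is absurd.

(2) If $w=2$, neither runner is flat, so both entries of (2.2) drop by at least 4 on passing to $\alpha$. Thus $2a-3\le M-4$.

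If $w=1$, say $t_0+t_1=M$. Deleting $t_i$ lowers $u_i$ only if $Y_i$ is flat, and then by 2. So the $M$-core $\alpha$ has no odd hook longer than $M$, and $2a-3\le M-2$. Also $|\xi|=M/2-\min(t_0,t_1)$ and $t_i\ge f(\alpha)+1\ge-\frac32$. When $-u_0-u_1=M$, argue in the same way using $-u_i\ge1-f(\alpha)\ge-\frac12$.

(3) We show that just one hook is added in Lemma 3.3(1). If $w=1$, the runners differ in at most two beads. If $w=2$ and three hooks were added, one of them would avoid both ends of the outer hook and survive in $\alpha$. But $\alpha$ has no hook longer than $M$, by (2). ∎

For twin cores, then, no exponent of $Z_\lambda$ is divisible by $M$. So its constant term, which is 0 or 2, can be read off modulo $M$.

**Lemma 4.5.** *Suppose the cores are twins and $M=3j$. Let $c$ be whichever of $a,b$ is prime to 3. Then $cj$ divides $S=\sum E_e\,e\left(\frac e3\right)$, where $\left(\frac e3\right)$ is the Legendre symbol.*

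*Proof.* Up to multiples of $\langle3\rangle$ we have $B=G_\nu\Xi$, where $\Xi=X+\bar X-W-\bar W$. At $x=e^{2\pi i/3}$ we have $\Xi\in3\mathbb Z$ and, by l'Hôpital's rule, $G_\nu=\pm c\sqrt{-3}/3$. Applying $x\,\frac{d}{dx}$ to (4.1) at this point gives $3\sqrt{-3}\,S=\pm MG_\nu\Xi$. Hence $S=\pm cj\,\Xi/3$. ∎

### 4.3. Comparing the errors

From now on $j=M/3$. Cases involving $j$ are void when $3\nmid M$.

**Proposition 4.6.** *We have $Z\equiv[a]-[b]+\varepsilon([j]-2)\pmod M$ for an integer $\varepsilon$, which is zero if $3\nmid M$.*

*Proof.* For $0<i<M/2$, let $E^*(i)$ be the sum of the $E_e$ with $e\equiv\pm i\pmod M$. Since $\delta E\equiv0$, the function $E^*$ is constant on the orbits of $i\mapsto\min(2i,M-2i)$. Call $M/\gcd(i,M)$ the *order* of $i$. We must show that $E^*$ vanishes on the orbits of order at least 5. Each orbit is a union of *chains* $i,2i,4i,\dots$, which begin at an odd number and end between $M/4$ and $M/2$.

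*Step 1. If $E^*\ne0$ on an orbit of order at least 5, then exactly one of its chains is not a singleton, and that chain has length 2 or 3.*

By symmetry suppose $E^*>0$ there. Positive contributions have four possible sources:

* the negative terms of $Z_\mu$, which have exponents at most $M/6$;
* the terms of $Z_\lambda$ below $M/2$;
* the single term of $Z_\lambda$ above $M/2$;
* the term $[b]$.

By Lemma 4.4(3), or because $b=0$, at most two of the last three are present. So at most three 2-adic valuations occur in the orbit, which bounds the length of a chain. Moreover its elements above $M/6$ share one valuation $v$, with at most one exception.

Some chain has an even end, since $i\mapsto M-2i$ has no periodic point except $M/3$. If $v=0$, only one chain can. If $v>0$, then for each $i>M/3$ in the orbit either $i$ or $i/2$ is an exception, so there is at most one such $i$. Every even end either exceeds $M/3$ or maps to an odd number exceeding $M/3$. So again there is only one.

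*Step 2. For each $d\ge5$, the function $E^*$ is nonzero on at most one orbit of order $d$.*

The length of such an orbit is the least $t\ge1$ with $2^t\equiv\pm1\pmod d$, and the sign records the parity of the number of chains. So $d$ determines the length of the long chain. The first element of that chain is then the unique fixed point of a specified composite of the maps $i\mapsto2i$ and $i\mapsto M-2i$.

*Step 3. Orders $d\ge7$ do not occur.*

For $d\mid M$, the sum of $E^*$ over the elements of order dividing $d$ is
$$\sigma(d)=\sigma_\lambda(d)+\sigma_b(d)-\sigma_\mu(d)-\sigma_a(d).$$
Each summand is 0 or 1. Namely, by (3.1), $\sigma_\lambda(d)=1$ when $K(\lambda)$ contains a multiple of $M/d$ but none of $M$. Similarly $\sigma_a(d)=1$ when $a$ is a nonzero multiple of $M/d$.

If $d\ge7$ is the least order that occurs, the sum over its orbit is $\sigma(d)-\sigma(\gcd(d,3))-\sigma(\gcd(d,5))$. For each of the four summands this combination is 0 or 1, except that it may be $-1$ for $\sigma_\lambda$ or $\sigma_\mu$ when $15\mid d$. So the sum has absolute value at most 2, or at most 3 when $15\mid d$. But the orbit has length at least 3, and at least 4 when $15\mid d$.

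*Step 4. Order 5 does not occur.*

Otherwise $M=5l$ and, say, $\sigma(5)=2$. Then $\sigma_\lambda(5)=\sigma_b(5)=1$, so the cores are twins and $l\mid b$. From $\sigma(M)=\sigma(\gcd(M,3))+2$ we see that $a\in\{0,j\}$, and that $K(\mu)$ is empty or contains a multiple of $j$. The latter would make the $j$-core of $\beta$ self-conjugate. Then $\langle3\rangle\langle2b\rangle\equiv0\pmod j$, so $j\mid b$ and hence $M\mid b$, which is false. Thus $Z_\mu=2$ and $Z_\lambda=[e]$, where $[e]+[b]\equiv[l]+[2l]$.

If $a=j$, then $3\mid l$ and Lemma 4.5 gives $j^2\mid j$. So $a=0$ and $3\nmid b$. If $w=2$ then $\Theta(\mu)$ is odd by Lemma 4.3, contrary to $Z_\mu=2$. So $w=1$ and $e=|\xi|$, and (4.2) reads
$$\eta^2=e^2-3(e^2+b^2)/M.$$
If $l\ge5$, then $\{e,b\}=\{l,2l\}$, and neither $l^2-3l$ nor $4l^2-3l$ is a square. So $M=5$, and $(e,b)$ is $(4,2)$ or $(2,1)$.

The first gives $\lambda=(7,2)$ up to conjugation, which has a 7-hook. The second gives $\lambda=(5,3)$, and $\mu=(4,4)$ or $(4,2,2)$, up to conjugation. But
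$$\chi^{(5,3)}(4,4)=0\ne\chi^{(4,4)}(4,4),\qquad \chi^{(4,2,2)}(3,2,2,1)=0\ne\chi^{(5,3)}(3,2,2,1).\qquad∎$$

## 5. Completing the induction

### 5.1. Equal cores

Suppose $\alpha=\beta$, so that $E=Z$. Twice we shall need a second odd hook.

**Lemma 5.1.** *Suppose $G_\lambda-G_{\lambda'}=\pm\langle2e\rangle\langle y\rangle$ and $Z=[e]-[e']$. Let $k\ge7$ be an odd hook length of $\lambda$, prime to $e$, with $e\not\equiv\pm e'\pmod k$. Then $y\equiv\pm3\pmod k$.*

*Proof.* Let $a_k,b_k$ be the parameters of the $k$-cores. Then $[e]+[b_k]-[e']-[a_k]$ is invariant under doubling modulo $k$. The orbit of $\pm e$ has length at least 3, so $e\equiv\pm a_k$. In particular the $k$-cores are twins, and $\langle2e\rangle\langle y\rangle\equiv\pm\langle2a_k\rangle\langle3\rangle\pmod k$. Evaluate at a primitive $k$th root of unity. ∎

If $Z=0$, then $g=h$ when $w=2$, and $\eta=\pm\xi$ by (4.2). As $\mu\ne\lambda$, we have $W=\bar X\ne X$. Then (4.1) gives $\alpha=\alpha'$ and so $\mu=\lambda'$. Hence $Z\neq0$. By symmetry we may suppose that its leading term is $+[e]$.

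*Case 1: $e=M+1$.*

Here $w=2$, $g=M+2$, $Z_\lambda=[M+1]$, and all exponents of $Z_\mu$ are even. Since $\lambda$ has no $2M$-hook, Proposition 3.2 shows that $\mu$ has no hook longer than $2M-2$. For $M=3$ this gives $|\mu|\le6<|\lambda|$.

For $M\ge5$, Proposition 4.6 and Lemma 3.3(2) force $Z_\mu=[M-1]$, so $h=M-2$. The shorter runners of $\lambda$ and $\mu$ display $\varnothing$ and $(1)$, so both have centre $f(\lambda)$. Thus $|\xi|=|\eta|$, and (4.2) gives $4M^2=12M$, a contradiction.

*Case 2: $e=M$.*

Here $w=2$, $g=M$, both runners of $\alpha$ are flat, and $Z_\lambda=[M]$. By Lemma 4.3, $Z_\mu$ has odd exponents, so Proposition 4.6 forces $Z_\mu=[j]$. Then $h<M$, and $\Theta(\mu)=\pm h$ is an odd multiple of $j$. So $h=j$, and $4j$ is the longest hook length of $\mu$ and the second longest of $\lambda$. If $j=1$, the partitions are the twins $(5,1)$ and $(3,3)$, up to conjugation.

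Suppose $j\ge3$, and take $Y_1$ flat. The second longest hook of $Y_0$ has length $M+|\xi-f|-1$, where $f=f(\lambda)$ and $|\xi+f|=1$. So $2|\xi|\in\{j,j+2\}$. As $Y_1$ is flat, $M-2$ is a hook length, and Lemma 5.1 gives $2|\xi|=3$. Then $j=3$, and (4.2) gives $4\eta^2=33$, which is impossible.

It remains to treat $e<M$. By Lemma 3.3(2), $Z$ has at most one positive and one negative term above $M/2$. Hence
$$Z=\varepsilon([j]-2)+\theta_1([e_1]-[M-e_1])-\theta_2([e_2]-[M-e_2]),$$
with $\theta_i\in\{0,1\}$ and distinct $e_i$ between $M/2$ and $M$. The constant term shows that $|\varepsilon|\le1$.

If exponents of both parities occur, the two parts are $Z_\lambda$ and $-Z_\mu$, and the coefficients of each sum to $\pm1$. This forces $\varepsilon=0$ and $Z=[e]-[M-e]$. If only one parity occurs, each $[M-e_i]$ present must cancel against $[j]$, so $Z$ is $[j]-2$ or $[2j]-2$.

*Case 3: $Z=[j]-2$ or $Z=[e]-[e']$ with $e+e'=M$.*

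Exactly one of $K(\lambda),K(\mu)$ contains 2, so $w=1$. We drop the convention on the leading term and suppose instead that $2\in K(\lambda)$, so that $e$ is odd.

By Lemma 3.4, $\alpha$ is obtained by deleting $t_0$ and $t_1$, and $\mu$ by deleting a further bead from each runner. These further positions become the lowest gaps of $\mu$. So they lie below $u_0,u_1$ and sum to $-M=u_0+u_1-6$. After conjugating both partitions, they are $u_0-2$ and $u_1-4$. Thus (4.3) applies with
$$o=\tfrac12,\qquad Q=[p]-[q],\qquad p=t_0-\tfrac12,\quad q=t_1+\tfrac12.$$
Here $p+q=M$ and $p-q=\xi^2-\eta^2$.

If $Z=[j]-2$, then (4.2) gives $Q=[2j]-[j]$ and $R=1$. Put $d=j$.

Otherwise put $s=e-e'$ and $d=|s|$. Then (4.2) gives $Q=\langle M\rangle\langle3s\rangle$, and
$$R=\frac{[e]+[e']-1}{[s]+1}=\frac{[M/2][s/2]-1}{[s]+1}.$$
At a primitive $3d$th root of unity we have $[s]=-1$ and the numerator must vanish. This gives $[M]=-1$, so $d\mid M$, and hence $d\mid e$.

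In both cases $Q$ and $R$ are Laurent polynomials in $x^d$, and $2d\in K(\lambda)$. Let $x^{3/2}A_i$ be the generating function of $Y_i$. Then $A_i$ is an odd function of $x$, and $\bar A_i=-A_i$ by Lemma 3.4. So $G_\lambda=x^{3/2}A_0+x^{-3/2}A_1$, and
$$R-Q=\langle4\rangle A_1-\langle2\rangle A_0.\tag{5.1}$$
The two terms on the right are the odd and even parts of $R-Q$. Hence (5.1) determines $A_0$ and $A_1$. Moreover, at every $d$th root of unity, $\langle2\rangle A_0$ and $\langle4\rangle A_1$ take their values at $x=1$, namely 1 and 2. Since the $2d$-core is self-conjugate, $A_0=A_1$ at the nontrivial $d$th roots. So $[1]=2$ there, and therefore $d=1$.

If $Z=[j]-2$, we obtain the twins $(3)$ and $(2,1)$. Otherwise $s=\pm1$, and exactly one of $e,e'$ is divisible by 3, since $R$ is a Laurent polynomial. The solution of (5.1) is
$$A_0=\frac{[e+3s]+[e']-1}{\langle6\rangle},\qquad A_1=\frac{[e-3s]+[e']-1}{\langle6\rangle}.$$
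With $\nu=\nu(e,e')$, this gives $G_\lambda=G_\nu+\langle3\rangle x^{se}$ and $G_\mu=G_\nu+\langle3\rangle x^{-se'}$. So $\lambda$ and $\mu$ are twins.

*Case 4: $Z=[2j]-2$ and $w=1$.*

By (4.2), $\xi-\eta=2c$ and $\xi+\eta=2o$ for integers with $co=j$. After conjugating both partitions, $c$ and $o$ are positive. Put
$$r=\tfrac{3j}2+c,\qquad s=\tfrac{3j}2-c,\qquad t=\tfrac{5j}2-c.$$
Then (4.3) applies with $Q=[r]-[s]$ and $R=[3j/2]\langle2j\rangle/\langle2c\rangle$. This $R$ has nonnegative coefficients and degree $t$.

Let $p>M/2$ be a half-integer other than $r$. If $o+p$ were a bead of $\lambda$, then $o-p$ would be a gap by (4.3), giving an odd hook longer than $M$. So the highest bead is $o+r$, and the lowest gap is $o-t$. They form a hook of length $4j\in K(\lambda)$, whose removal leaves a self-conjugate partition $\gamma$. Substituting in (4.3),
$$\langle2o\rangle G_\gamma=R+[s]-[t]=R-\langle j\rangle\langle4j-2c\rangle.$$
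The right side must vanish at each $2o$th root of unity other than 1. At a nontrivial root of order dividing $\gcd(c,o)$, only its second term vanishes, so $c$ and $o$ are coprime. If $o>1$, then at a primitive $2o$th root only its first term vanishes. Hence $o=1$ and $G_\gamma=[j/2]/\langle2\rangle$.

Now $G_\lambda-G_{\lambda'}=\langle4j\rangle\langle j+2\rangle$, and the bead $5j/2+1$ and the gap $j/2$ form a hook of length $2j+1$. Lemma 5.1 rules out $j\ge3$. For $j=1$ we obtain the twins $(4)$ and $(2,2)$.

*Case 5: $Z=[2j]-2$ and $w=2$.*

Here $B=[3j/2]\langle2j\rangle$, and $\lambda$ has one more $4j$-hook than $\mu$.

Suppose $g=h$. Then $M+g>4j$. Also $[g/2]$ divides $B$, so $g\mid3j$. Hence $g=M$, and we may take $Y_1$ flat. By Lemma 3.3(1), both ends of the outer hook lie at distance less than $4j$ from $f=f(\lambda)$. So $|\xi-f|<j$, and $2|\xi|\le j$ since $|\xi+f|=1$. Both $|\xi|$ and $|\eta|$ are within 1 of $|f|$. It follows that $\xi^2-\eta^2<2j$, whereas (4.2) gives equality.

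Suppose $g\ne h$. Then $4j$ is the longest hook length of $\lambda$, so $g=j$, and $h=2|\xi|$ by Lemma 4.3(2). Now (4.2) reads $(j-4)^2-(2\eta)^2=16$, so $j=9$ and $|\eta|=\frac32$. The 9-core of $\lambda$ is self-conjugate. So at a primitive ninth root of unity, (4.1) gives
$$0=B=G_\alpha\,[\xi]\,([9/2]-[3/2]).$$
The last two factors are nonzero there. So is the first, because $\langle1\rangle G_\alpha\in\mathbb Z[x^{\pm1}]$ takes the value 1 at $x=1$, while the ninth cyclotomic polynomial takes the value 3. This is a contradiction.

### 5.2. Twin cores of weight two

Suppose the cores are twins and $w=2$. By Lemmas 4.3 and 4.4, $a$ and $b$ are less than $M/2$ and have equal parity, and all exponents of $Z_\lambda$ and $Z_\mu$ have the other parity. As $j$ is odd, we may assume $a\notin\{0,j\}$.

Proposition 4.6 and Lemma 4.4(3) give $Z_\lambda=[M-a]$ and $M-a=\pm a\pm g$. As $g<M$, we get $g=M-2a$. So Lemma 4.3(2) applies: $|\xi|=\frac32$, $g\ge5$, and the second longest hook of $\lambda$ has length $M+3$.

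If $Z_\mu=[M-b]$, the same reasoning gives $h=M-2b\ge5$ and $|\eta|=\frac32$. But then (4.2) gives $g+h=6$.

Otherwise Proposition 4.6 leaves two possibilities: $b=0$ with $Z_\mu=[j]$, or $b=j$ with $Z_\mu=2$. In both, $h=3$ by Proposition 3.2, and $S=-M\left(\frac a3\right)\pm j\left(\frac j3\right)$.

* If $b=0$, then $j$ divides $\Theta(\mu)=\pm3$, so $j=3$. Lemma 4.5 gives $a\mid3$, although $a$ is even.
* If $b=j$, then Lemma 4.5 forces $3\mid j$, and then $a=1$. The shorter runner of $\lambda$ has span 2, so $|\alpha|=2$.

Both are impossible.

### 5.3. Twin cores of weight one

Suppose finally that the cores are twins and $w=1$. Then $\Theta(\lambda)=\pm a\pm\xi$, and
$$B=G_\nu([\xi]-[\eta])+\langle3\rangle([\xi-a]-[\eta-b]).\tag{5.2}$$
If $a=0$, then $Z_\lambda=[\xi]$. Put $m=(M+3)/2$.

**Lemma 5.2.** *Suppose $a>0$.*

1. *Each $k\in K(\lambda)$ divides $2a$, $M-3$ or $M+3$.*
2. *If $Z_\lambda$ has an exponent above $M/2$ other than $a$, then $Z_\lambda=[m]$ and $|\xi|=m-a$.*
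3. *If $a>M/2$, then $Z_\lambda=[a]$, and $[a]$ is a term of $Z$.*

*Proof.* (1) We have
$$G_\lambda-G_{\lambda'}=[a+\tfrac32]-[a-\tfrac32]+[\xi+\tfrac M2]-[\xi-\tfrac M2]\equiv0\pmod k.$$
Unless $k\mid2a$, this requires $a+\frac32\equiv\pm(\xi-\frac M2)$ and $a-\frac32\equiv\pm(\xi+\frac M2)$. The signs agree because $k$ is even. Subtracting gives $M\equiv\pm3$.

(2) This follows from (1) and Lemma 4.4.

(3) Here $a=(M+1)/2$, and by Proposition 4.6 either $[a]$ or $[a-1]$ is a term of both $Z$ and $Z_\lambda$. In the latter case (1) gives $M=5$ and $\alpha=(5,1)$. Also $\Theta(\lambda)\equiv2\pmod4$, so $\xi$ is odd. The only possibility with $|\xi|\le4$ is $\lambda=(5,3,2,1)$, for which $\Theta(\lambda)=\pm4$. ∎

By symmetry we may suppose that $\varepsilon\ge0$ in Proposition 4.6.

*Case 1: $E=0$.*

Say $a>b$. By (4.2) we have $\eta=\pm\xi$, so (5.2) gives $2\xi=a\pm b$. Thus $0<\xi<a$. But $2a\in K(\lambda)$, so $\Theta(\lambda)$ is an odd multiple of $a$, and $2a\mid\xi$. This is a contradiction.

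*Case 2: $\varepsilon=0$ and $E\ne0$.*

Now $E$ has an exponent above $M/2$. By Lemma 5.2(3) and symmetry, we may suppose $Z_\lambda=[e]$ with $e>M/2$ and $e\ne a$. Then $Z_\mu\equiv[e]+[b]-[a]$, and the constant term shows that $a>0$. So $e=m$ and $|\xi|=m-a$.

Suppose $a\ne m-3$. Then $Z_\mu$ has a negative term, so it has no exponent above $M/2$, and $Z_\mu=[m-3]+[b]-[a]$. By (4.2), $\xi^2-\eta^2=9$. As $|\xi|\neq3$, we get $|\xi|=5$ and $m-3=a+2$. By (3.1), both $a+2$ and $b$ are odd multiples of $a$. Hence $a=1$, $M=9$ and $b=3$. Then $[3]$ has coefficient 2 in $Z_\mu$, contrary to Lemma 3.3(2).

So $a=m-3$ and $|\xi|=3$. Lemma 5.2 gives $Z_\mu=[b]$, and (4.2) gives $\eta=0$. The position $3-M/2=\frac32-a$ is a gap of $\alpha$, so $\xi=-3$. Since $G_\nu+\langle M\rangle=G_{\nu(a+3,b)}$, we find
$$\lambda=\Lambda(a+3,b)',\qquad \mu=\Lambda(b,a+3).$$
These are twins.

*Case 3: $\varepsilon>0$.*

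The coefficients of $[j]$ and $[2j]$ in $Z$ have sum at most 1, by (3.1). By Proposition 4.6 this sum is at least 0.

Suppose the sum is 1. Then $a\ne j$, and $Z_\lambda$ contains $[j]$ or $[2j]$. If $a>0$, Lemma 5.2(1) forces $j=3$. Then $b\in\{0,3\}$ and $Z\equiv[a]+[3]-4$, whose constant term is impossible. So $a=0$, and either $|\xi|=j$, or $j=3$ and $|\xi|=6$. If $b=j$, then $Z_\mu=2$. If $b\ne j$, then $Z_\mu=[b]$ by Lemma 5.2, since 3 divides $m-3$ but not $b$. Now (4.2) gives $\eta^2\in\{j^2-2j,\ j^2-j,\ 24\}$, and none of these is a square.

So the sum is 0. That is, $b=j$, $\varepsilon=1$ and $Z\equiv[a]-2$.

If $a=0$, then $Z$ is zero or of the form $[e]-[M-e]$. So $S/j\in\{\pm1,\pm2,\pm4\}$, contrary to Lemma 4.5 with $c=j$. Hence $a>0$ and $Z_\mu=2$. If $Z_\lambda=[m]$, then $|\xi|=3$ and (4.2) gives $\eta^2=-j$. Thus $Z_\lambda=[a]$ and $E=[j]-2$.

It follows that $\xi^2-\eta^2=j$ and $2a\mid\xi$. So $\eta$ is odd, $|\eta|<|\xi|\le(j+1)/2$, and $a\le|\xi|/2$. Equation (5.2) becomes
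$$([a]+[j]-1)([\xi]-[\eta])+([3]-2)([\xi-a]-[j-\eta])-\langle3\rangle\langle j\rangle=0.$$
On expanding, the only negative terms whose exponents can exceed $j$ are $-[j+|\eta|]$ and $-[j-\eta\pm3]$. The term $[j+|\xi|]$ must cancel, so $|\xi|=3-\eta$. If $\eta<0$, then $[j+|\eta|]$ has positive total coefficient. Hence $\eta=1$, $j=3$ and $a=1$, and the equation then forces $\xi=2$. But now $G_\lambda-G_{\lambda'}=[\frac{13}2]-[\frac12]$, so $Z_\lambda=[3]\ne[a]$.

This completes the proof of Theorem 4.1. ∎

## 6. Zeros of twin characters

**Proposition 6.1.** *Let $c\ge1$ be prime to 3, and put $\lambda=\Lambda(c,3r)$ and $\mu=\Lambda(3r,c)$. If $r\le1$, then $\lambda\sim\mu$. If $r\ge3$, or if $r=2$ and $c\notin\{1,2,5\}$, then $\lambda\not\sim\mu$.*

*Proof.* We use symmetric functions, with power sums $p_k$ and inner product $(\cdot,\cdot)$. Let $\Phi$ be the linear map sending $s_\theta$ to the Schur function with 3-core $\nu(c,0)$ and 3-quotient $(\varnothing,\theta,\varnothing)$, multiplied by its 3-sign. The Murnaghan–Nakayama rule gives $p_{3k}^\perp\Phi=\Phi p_k^\perp$.

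Put $s=s_{(r^r)}$, so that $\Phi(s)=\pm s_{\nu(c,3r)}$. The function $p_3\Phi(s)$ is invariant under conjugation. Separating the 3-hooks added in the middle component from the others gives
$$\Phi(p_1s)=\pm(s_\mu+s_{\mu'}),\qquad p_3\Phi(s)-\Phi(p_1s)=\pm(s_\lambda+s_{\lambda'}),$$
except that the first is $\pm s_\mu$ when $r=0$.

Consider an even class $3\tau\cup\sigma$, where no part of $\sigma$ is divisible by 3 and $\tau$ has $k$ parts equal to 1. If $k=0$, then $p_3\Phi(s)$ vanishes there, so $\chi^\lambda$ and $\chi^\mu$ vanish together. If $k\ge1$, put $F=p_{\tau\setminus(1)}^\perp s$ and $N=p_1p_1^\perp$. The values of $\chi^\mu$ and $\chi^\lambda$ are then nonzero multiples of
$$\big(\Phi((k+N)F),\,p_\sigma\big)\qquad\text{and}\qquad\big(\Phi((2k-N)F),\,p_\sigma\big).\tag{6.1}$$

*The case $r\le1$.* Either $F$ is constant, or $F=p_1$ and $k=1$. So the expressions in (6.1) vanish together.

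*The case $r\ge3$.* Take $\tau=(2r-1,2r-3,\dots,7,3,2,2,1)$, and let $\sigma$ consist of fixed points. Since $\chi^{(3^3)}(3,2,2,1,1)=2$ and $\chi^{(3^3)}(3,2,2,2)=0$, we have $F=\pm p_1^2$. The second expression in (6.1) is zero, and the first is $\pm6\chi^{\Lambda(3,c)}(1)\ne0$.

*The case $r=2$.* For $c=4$ we have $\lambda=(6,6,4,3,1)$ and $\mu=(8,4,4,3,1)$. Removing a 7-cycle and a 4-cycle leaves, respectively,
$$\chi^{(2^4,1)}-\chi^{(5,1^4)}-\chi^{(5,3,1)}+\chi^{(6,3)},$$
$$-\chi^{(2^4,1)}+\chi^{(3,2^2,1^2)}-\chi^{(3^3)}-\chi^{(4,3,2)}+\chi^{(8,1)}.$$
On $(3,2,1^4)$ these take the values $-2-0-0+2=0$ and $2+0-0+1+3=6$. So the even class $(7,4,3,2,1^4)$ separates the pair.

For $c=8$ we have $\lambda=(10,6,6,5,5,3,1)$ and $\mu=(8,8,6,5,5,3,1)$. Put $\psi=\chi^{(2^3,1^4)}+\chi^{(4,2^2,1^2)}$. Removing cycles of lengths $10,8,8$ leaves, respectively,
$$2\big(\psi-\chi^{(5,2^2,1)}\big),\qquad 2\big(\psi-\chi^{(8,2)}+\chi^{(2^5)}\big).$$
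Each partition in the first expression lacks a 5-hook or a 3-hook. So on $(5,3,2)$ the values are $0$ and $2(0-1-2)=-6$, and the even class $(10,8,8,5,3,2)$ separates the pair.

Finally let $c\ge7$. The lowest gap of $\lambda$ and of $\mu$ is $\frac32-c$. Inspecting the beads at or above $c-\frac32$ shows that each has exactly one hook of length $2c-3$. Removing these hooks gives $\Lambda(c-3,6)'$ and $\Lambda(6,c-3)$. So a separating class for $c-3$, with a $(2c-3)$-cycle adjoined, is a separating class for $c$. Starting from 4 and 8, this covers every $c\notin\{1,2,5\}$. ∎

## 7. Proofs of the main theorems

*Proof of Theorem 1.1.* The self-conjugate partitions of 3-weights 0 and 1 are the $\nu(c,0)$ and the $\nu(c,3)$. So the pairs in (1) are the twins with $r\le1$. The pairs in (2) are the twins with $r=2$ and $c=1,2,5$. Necessity follows from Theorem 4.1 and Proposition 6.1. Sufficiency follows from Proposition 6.1 for (1), and from the computation quoted in §1.1 for (2). ∎

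*Proof of Corollary 1.2.* Conjugate characters have equal degrees. Non-conjugate characters with the same zeros are labelled by twins, by Theorem 4.1. Twins are obtained by adding a 3-hook to a self-conjugate partition with at most one 3-hook. By [McD22, Theorem 6.1], the irreducible characters of $A_n$ labelled by such a pair agree on all $3'$-classes, and in particular at the identity. ∎
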